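\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\diag}{diag}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bG}{\mathbf G}
\newcommand{\hG}{\widehat{\mathbf G}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title{Isoclinic supplements and complements in almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

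\begin{abstract}
Let $G$ be a finite almost simple group with socle $G_0$. We show that $G=HG_0$ for a subgroup $H$ such that $H'\cap G_0=1$ and $H\cap G_0$ is cyclic, and we find the least possible order of $H\cap G_0$ when $G=\Aut(G_0)$. This removes the hypothesis that $G/G_0$ is abelian from a theorem of Costantini, Lucchini and Nemmi. We also determine all the almost simple groups that split over their socle.
\end{abstract}

\maketitle

\section{Introduction}

A supplement of a normal subgroup $N$ of a finite group $G$ is a subgroup $H$ with $G=HN$. It is natural to ask how closely a supplement can resemble $G/N$. We study this question when $G$ is almost simple and $N=G_0$ is its socle. A complement need not exist: the group $M_{10}$ has no involution outside its socle $\mathrm{Alt}_6$. Lucchini, Menegazzo and Morigi \cite{LMM} determined when $G_0$ has a complement in the full group $\Aut(G_0)$. Costantini, Lucchini and Nemmi \cite{CLN} proved that $G_0$ has an abelian supplement in $G$ whenever $G/G_0$ is abelian. Our aim is to extend both results to all almost simple groups.

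We need two numerical invariants. Let $G_0$ be a simple group of Lie type over $\mathbb F_q$, with $q=p^m$. We count $\mathrm{Alt}_6\cong\mathrm{PSL}_2(9)$ among these groups, but not the Tits group. Write $\Out(G_0)=\Delta\rtimes\Phi\Gamma$, where $\Delta$, $\Phi$ and $\Gamma$ come from the diagonal, field and graph automorphisms, and $\Gamma=1$ if $G_0$ is twisted. Let $d=|\Delta|$, and let $\eps=-1$ if $G_0$ is twisted and $\eps=1$ otherwise. Put
\[
c(G_0)=\begin{cases}
(2,m)&\text{if $G_0=D_n(q)$, with $n$ even and $q$ odd},\\
2&\text{if $G_0={}^2D_n(q)$, with $n$ even and $q$ odd},\\
\bigl(d,\frac{q-\eps}{d},m\bigr)&\text{otherwise}.
\end{cases}
\]
We call the prime divisors of $c(G_0)$ \emph{critical}. We let $e(G_0)$ be the product of the exponents of the Sylow $r$-subgroups of $\Delta$, as $r$ runs over the critical primes. Finally we set $e(G_0)=2$ for the Tits group and $e(G_0)=1$ for the remaining simple groups. Table~\ref{tab} lists the groups with $e(G_0)>1$.

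\begin{thm}\label{main}
Let $G$ be a finite almost simple group with socle $G_0$. Then $G$ has a subgroup $H$ such that
\[
G=HG_0,\qquad H'\cap G_0=1,
\]
and $H\cap G_0$ is cyclic of order dividing $e(G_0)$. The bound is best possible for every $G_0$: if $\Aut(G_0)=HG_0$ and $H'\cap G_0=1$, then $|H\cap G_0|\geq e(G_0)$.
\end{thm}

The condition $H'\cap G_0=1$ implies that $H\cap G_0$ is central in $H$, that $H'\cong(G/G_0)'$, and that $H$ is isoclinic to $G/G_0$ in the sense of P.~Hall. If $G/G_0$ is abelian it says that $H$ is abelian, and we recover the main theorem of \cite{CLN}, now with a bound on $|H|$.

\begin{table}[ht]
\caption{\label{tab}The simple groups with $e(G_0)>1$, and the sections in which the supplement is constructed. Here $n_r$ is the $r$-part of $n$.}
\begin{tabular}{llcc}
\toprule
$G_0$&Conditions&$e(G_0)$&Section\\
\midrule
$\mathrm{PSL}_n(q)$, $\mathrm{PSU}_n(q)$&$c(G_0)>1$&$\prod_{r\mid c(G_0)}n_r$&\ref{sec_A}\\
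$B_n(q)$, $C_n(q)$, $E_7(q)$&$q$ odd, $m$ even&$2$&\ref{sec_frames}\\
$D_n(q)$, $n$ even&$q$ odd, $m$ even&$2$&\ref{sec_frames}\\
$D_n(q)$, $n$ odd&$q$ odd, $m$ even&$4$&\ref{sec_frames}\\
$E_6(q)$, ${}^2E_6(q)$&$3\mid q-\eps$, $3\mid m$&$3$&\ref{sec_frames}\\
${}^2D_n(q)$, $n$ even&$q$ odd&$2$&\ref{sec_2D}\\
${}^2F_4(2)'$&&$2$&\ref{sec_pre}\\
\bottomrule
\end{tabular}
\end{table}

For a proper subgroup $G$ of $\Aut(G_0)$ the intersection $H\cap G_0$ can be smaller. We do not compute its least order for each such $G$, but we decide exactly when it can be trivial.

\begin{thm}\label{split}
Let $G$ be an almost simple group whose socle $G_0$ is of Lie type. Then $G$ splits over $G_0$ if and only if, for every critical prime $r$, a Sylow $r$-subgroup of $G/G_0$ is conjugate in $\Out(G_0)$ to a subgroup of one of the following groups:
\begin{enumerate}
\item $\Phi\Gamma$;
\item $\Delta\Gamma$;
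\item $\Delta\gen{\phi^{m/2}\gamma}$, only if $G_0=D_n(q)$ with $n$ even; here $\Phi=\gen\phi$ and $\gamma$ is an involution of $\Gamma$.
\end{enumerate}
\end{thm}

The only non-split almost simple group not covered by this statement is ${}^2F_4(2)$. It follows that an almost simple group $G$ splits over $G_0$ if and only if the preimage of each Sylow subgroup of $G/G_0$ does. This is the analogue, for a non-abelian kernel, of Gasch\"utz's theorem.

The introduction of \cite{CLN} asks for which classes of groups a quotient in the class forces a supplement in the class. For socles of almost simple groups, and classes closed under subgroups and direct products, the two theorems give a complete answer.

\begin{cor}\label{classes}
Let $\mathcal C$ be a class of finite groups closed under subgroups and direct products. The following are equivalent.
\begin{enumerate}
\item Whenever $G$ is almost simple with socle $G_0$ and $G/G_0\in\mathcal C$, there is a supplement of $G_0$ in $G$ which lies in $\mathcal C$.
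\item For each prime $r$, if $\mathcal C$ contains a group of order $r$, then it contains all cyclic $r$-groups.
\end{enumerate}
\end{cor}

This applies, for instance, to the nilpotent groups of class at most $k$ and to the soluble groups of derived length at most $k$.

Theorem~\ref{main} does not extend to products of simple groups. Indeed, let $G=M_{10}\wr C_2$ and $N=\mathrm{Alt}_6\times\mathrm{Alt}_6$. If $G=HN$ and $H'\cap N=1$, then $H'$ is generated by an involution with both coordinates in $M_{10}\setminus\mathrm{Alt}_6$, which is impossible. The abelian case does extend. The next statement is proved in \cite[Corollary 3]{CLN} when $N$ is the socle of $G$ and $G/N$ is $2$-generated.

\begin{cor}\label{general}
Let $N$ be a normal subgroup of a finite group $G$, and suppose that $N$ has no abelian composition factor. If $G/N$ is abelian, then $N$ has an abelian supplement in $G$.
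\end{cor}

The proofs in \cite{CLN} treat the abelian subgroups of $\Out(G_0)$ one at a time. We lift instead a single infinite central extension of $\Out(G_0)$, in which the field automorphism has infinite order. To do so we replace the Frobenius map by a suitable conjugate. The cyclic and diagonal matrices of Section~\ref{sec_A} are adapted from \cite{CLN}, as is the use of Coxeter elements to pass from the weight lattice to the root lattice. Our obstructions are commutators of lifts to the simply connected group, an invariant studied for compact Lie groups in \cite{BFM}. A related lifting problem over local fields is considered in \cite{Adrian,Li}. We use the classification of the finite simple groups and the theorem of \cite{LMM}, but not the main theorem of \cite{CLN}.

The paper is organized as follows. Section~\ref{sec_pre} sets up the method, and Section~\ref{sec_A} applies it to linear and unitary groups. After some further notation in Section~\ref{sec_lie}, the other families are treated in Sections~\ref{sec_frames}--\ref{sec_2D}. Section~\ref{sec_obs} contains the remaining obstructions. The theorems are proved in Section~\ref{sec_proof} and the corollaries in Section~\ref{sec_cor}.

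\section{Notation and preliminary results}\label{sec_pre}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a prime $r$, we denote by $n_r$ the $r$-part of an integer $n$ and by $A_r$ the Sylow $r$-subgroup of an abelian group $A$. We say that $T\leq\Out(G_0)$ \emph{lifts} if its preimage in $\Aut(G_0)$ splits over $G_0$. This property passes to subgroups and conjugates of $T$.

In our notation the main result of \cite{LMM} reads as follows.

\begin{thm}\label{LMM}
If $G_0$ is a simple group of Lie type, then $\Aut(G_0)$ splits over $G_0$ if and only if $c(G_0)=1$.
\end{thm}

If $G_0$ is sporadic, or alternating of degree other than $6$, then $|\Out(G_0)|\leq2$ and $\Aut(G_0)$ splits over $G_0$. The Tits group has index $2$ in its automorphism group, and the least order of an element of the outer coset is $4$; see \cite{Atlas}. So Theorems~\ref{main} and~\ref{split} hold for all these groups and for the groups with $c(G_0)=1$.

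\emph{From now until the end of Section~\ref{sec_proof}, $G_0$ is of Lie type and $c(G_0)>1$.} In particular $d>1$, which excludes the Suzuki and Ree groups, ${}^3D_4(q)$, and the exceptional graph automorphisms.

Let $\hG$ be the simply connected simple algebraic group over $\Fbar$ corresponding to $G_0$. Let $Z$ be its centre and $\bG=\hG/Z$. All these are regarded as abstract groups. Let $\phi$ be the standard Frobenius automorphism $x_\alpha(t)\mapsto x_\alpha(t^p)$, which has infinite order. Let $\gamma$ be the standard graph automorphism of order $2$, if there is one; in type $A_{n-1}$ with $n\geq3$ we take the inverse transpose map. Put $F=\phi^m$ if $\eps=1$ and $F=\phi^m\gamma$ if $\eps=-1$. Let $\Sigma$ be the group of standard graph automorphisms commuting with $F$. Thus $\Sigma\cong\mathrm{Sym}_3$ if $G_0=D_4(q)$, and otherwise $\Sigma$ is $\gen\gamma$ or trivial. Set
\[
\Lambda=\gen\phi\times\Sigma,\qquad \bA=\bG\rtimes\Lambda .
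\]
For $y\in\bA$ we denote by $\bar y$ its image in $\Lambda$, by $\deg y$ the exponent of $\phi$ in $\bar y$, and by $\hat y$ a preimage of $y$ in $\hG\rtimes\Lambda$. Elements of $\Lambda$ are lifted to themselves.

We use the following standard facts \cite[\S\S2.1, 2.2, 2.5]{GLS}.
\begin{itemize}
\item (Lang--Steinberg) If $\deg y>0$, all the elements of $\hG\hat y$ are conjugate under $\hG$.
\item The image of $C_{\hG}(F)$ in $\bG$ is $G_0$. Conjugation induces an isomorphism $C_{\bA}(F)/\gen F\cong\Aut(G_0)$, under which $C_{\bG}(F)$ is the group of inner-diagonal automorphisms and $\Lambda/\gen F=\Phi\Gamma$.
\item The map $g\mapsto[\hat g,F][Z,F]$ identifies $\Delta=C_{\bG}(F)/G_0$ with $Z/[Z,F]$.
\item The map $\phi$ acts on $Z$ as the $p$-th power. Outside type $D_n$ with $n$ even, $Z$ is cyclic, $\gamma$ inverts $Z$, and $d=(|Z|,q-\eps)$. In type $D_n$ with $n$ even, $Z\cong C_2\times C_2$ and $\Sigma$ acts faithfully on $Z$.
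\end{itemize}
In particular $F$ is central in $\Lambda\ltimes\Delta$, and $\Out(G_0)=(\Lambda\ltimes\Delta)/\gen F$.

It is convenient to let any element $f$ of the coset $\bG F$ play the role of $F$. Fix $\hat f$, and for $y\in C_{\bA}(f)$ put
\[
\kappa_f(y)=[\hat y,\hat f][Z,F]\in\Delta,\qquad \rho_f(y)=\bar y\,\kappa_f(y)\in\Lambda\ltimes\Delta .
\]
These do not depend on $\hat y$, and $\rho_f$ is a homomorphism with $\rho_f(f)=F$. For $y\in\bG$ they do not depend on $\hat f$ either. The map $\rho_F$ induces the projection $\Aut(G_0)\to\Out(G_0)$. Some element of $\hG$ conjugates $\hat f$ to $F$, and since it centralizes $Z$ it carries $\rho_f$ to $\rho_F$. So we may identify $C_{\bA}(f)/\gen f$ with $\Aut(G_0)$ in such a way that $\rho_f$ induces the projection onto $\Out(G_0)$.

\begin{lemma}\label{dict}
Let $L\leq C_{\bA}(f)$, and suppose that $\rho_f$ is injective on $L$ and $F\in\rho_f(L)$. Let $H$ be the image of $L$ in $\Aut(G_0)$. Then $H'\cap G_0=1$, and $H\cap G_0$ is cyclic of order the least $j>0$ with $f^j\in L$.
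\end{lemma}
\begin{proof}
Let $l\in L$ satisfy $\rho_f(l)=F$. The elements of $L$ which map into $G_0$ are the powers of $l$. As $\deg l=m$ and $\deg$ vanishes on $L'$, we have $L'\cap\gen l=1$, whence $H'\cap G_0=1$. Finally $l^j\in\gen f$ if and only if $l^j=f^j$, and by injectivity this holds if and only if $f^j\in L$.
\end{proof}

Conversely, if $H\leq\Aut(G_0)$ and $H\cap G_0=1$, then $\rho_F$ is injective on the preimage of $H$ in $C_{\bA}(F)$.

Most of our supplements come from the following configuration.

\begin{defn}\label{frame}
Let $\Delta_1$ be a Hall subgroup of $\Delta$. A $\Delta_1$-frame is a pair $(X,U)$, with $X\in\bG$ and $U\leq\bG$, such that
\begin{enumerate}
\item $\Lambda$ centralizes $X$ and normalizes $U$, and both $X$ and $F$ centralize $U$;
\item $\kappa_{XF}$ maps $U$ isomorphically onto $\Delta_1$;
\item $|X|$ divides the exponent of $\Delta_1$, and every prime divisor of $(|X|,m)$ is critical.
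\end{enumerate}
\end{defn}

For a divisor $k$ of $m$, let $\Lambda_k=\gen{\phi^{m/k}}\times\Sigma$. Note that $F\in\Lambda_k$ and $\Lambda_m=\Lambda$.

\begin{lemma}\label{useframe}
Let $(X,U)$ be a $\Delta_1$-frame and let $k$ divide $m$. Then $\Delta_1\Lambda_k/\gen F$ is the image in $\Out(G_0)$ of a subgroup $H\leq\Aut(G_0)$ such that $H'\cap G_0=1$ and $H\cap G_0$ is cyclic of order dividing $\prod_{r\mid k}|X|_r$.
\end{lemma}
\begin{proof}
Let $f=XF$. Write $X=X_1X_2$ with $X_1,X_2\in\gen X$, where $|X_1|=\prod_{r\mid k}|X|_r$ and $|X_2|$ is prime to $k$. Choose $Y\in\gen{X_2}$ with $Y^k=X_2$. The map
\[
\iota\colon\Lambda_k\to C_{\bA}(f),\qquad \iota(\lambda)=Y^{k\deg(\lambda)/m}\lambda,
\]
is a homomorphism whose image normalizes $U$. Let $L=U\,\iota(\Lambda_k)$. If $y\in L$ and $\bar y=1$, then $y\in U$. So $\rho_f$ is injective on $L$.

Let $\pi$ be the set of primes dividing $|\Delta_1|$. The preimage of $\gen X$ in $\hG$ is abelian, and its Hall $\pi$-subgroup $E$ is $\Lambda$-invariant and maps onto $\gen X$. Lift $f$ and $\iota(\lambda)$ to $E\Lambda$. Since $[\lambda,F]=1$, the commutator of the lifts lies in the $\pi$-group $E\cap Z$. Hence $\kappa_f(\iota(\lambda))\in\Delta_1$, and $\rho_f(L)=\Delta_1\Lambda_k$.

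Since $f=X_1\iota(F)$, we have $f^{|X_1|}\in L$. Now apply Lemma~\ref{dict}.
\end{proof}

The last lemma of this section is used to show that subgroups do not lift.

\begin{lemma}\label{root}
Let $y\in\bA$ satisfy $y^k=F$ for some $k\geq1$.
\begin{enumerate}
\item The elements $y$ and $\bar y$ are conjugate under $C_{\bG}(F)$.
\item If $k=2$ and $\bar y$ inverts $Z_2$, then every $2$-subgroup of the image of $C_{\bA}(y)$ in $\Out(G_0)$ is conjugate to a subgroup of $\Phi\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lang--Steinberg, $y^g=\bar y$ for some $g\in\bG$. Then $F^g=\bar y^k=F$, which gives (1). In (2) we may therefore assume that $y\in\Lambda$, so that $C_{\bA}(y)\leq C_{\bG}(y)\Lambda$. Let $g\in C_{\bG}(y)$ and $\beta=[\hat g,y]\in Z$. Then $[\hat g,F]=\beta\beta^y$ has odd order. Thus the image of $C_{\bA}(y)$ lies in $O_{2'}(\Delta)\Phi\Gamma$, and the claim follows from Sylow's theorem.
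\end{proof}

\section{Linear and unitary groups}\label{sec_A}

Here $\hG=\mathrm{SL}_n(\Fbar)$ and $\bG=\mathrm{PGL}_n(\Fbar)$. We identify $Z$ with the group of $n$-th roots of unity, and we use the same symbol for a matrix and its image in $\bG$.

\begin{prop}\label{frameA}
If $G_0$ is $\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$, there is a $\Delta_1$-frame for every Hall subgroup $\Delta_1$ of $\Delta$.
\end{prop}
\begin{proof}
Write $|\Delta_1|=ab$, where the prime divisors of $a$ divide $(q-\eps)/d$ and those of $b$ do not. Since $d=(n,q-\eps)$, we have
\[
a_r=n_r<(q-\eps)_r\quad\text{for }r\mid a,\qquad b_r=(q-\eps)_r\leq n_r\quad\text{for }r\mid b.
\]
Let $\zeta,\xi\in\Fbar^\times$ have orders $a$ and $b$, and let $M$ be the permutation matrix of the cycle $(1,2,\dots,a)$. Define the $n\times n$ matrices
\[
X=M\otimes I_{n/a},\quad Y_1=\diag(1,\zeta,\dots,\zeta^{a-1})\otimes I_{n/a},\quad Y_2=I_a\otimes\diag(\xi,1,\dots,1),
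\]
and let $U=\gen{Y_1,Y_2}\leq\bG$. The group $\Lambda$ fixes $X$ and sends each $Y_i$ to a power of itself. The map $F$ raises diagonal matrices to the power $\eps q\equiv1\pmod{ab}$, so it fixes $Y_1$ and $Y_2$. As matrices, $Y_1^X=\zeta^{\pm1}Y_1$ and $Y_2^X=Y_2$. This gives condition (1) of Definition~\ref{frame}. Condition (3) holds because $|X|=a$.

To check (2), write $\hat Y_i=\theta_iY_i$, where $\theta_i^n\det Y_i=1$. Then
\[
[\hat Y_1,\hat XF]=\zeta^{\pm1}\theta_1^{\eps q-1},\qquad [\hat Y_2,\hat XF]=\theta_2^{\eps q-1}.
\]
If $a$ is odd, then $\det Y_1=1$ and we take $\theta_1=1$. If $a$ is even, then $n/a$ is odd and $\det Y_1=-1$; we take $\theta_1$ of order $2a$, which divides $q-\eps$. In both cases the first commutator is $\zeta^{\pm1}$, a generator of $\prod_{r\mid a}Z_r$.

Next, $\det Y_2=\xi^a$ has order $b$, so we may take $\theta_2$ of order $b\prod_{r\mid b}n_r$. Then $\theta_2^{\eps q-1}$ has order $\prod_{r\mid b}n_r$ and generates $\prod_{r\mid b}Z_r$. Hence $\kappa_{XF}(U)=\Delta_1$. Since $|U|\leq ab$, condition (2) follows.
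\end{proof}

\section{Notation for the other groups of Lie type}\label{sec_lie}

In the remaining cases there is exactly one critical prime $r$, namely $r=3$ in type $E_6$ and $r=2$ otherwise, and $Z$ is an $r$-group. Except when $G_0={}^2D_n(q)$, the map $F$ centralizes $Z$, so $\Delta=Z$.

Let $\bS$ be the standard maximal torus of $\bG$ and $\widehat{\bS}$ its preimage in $\hG$. Let $W$ be the Weyl group, and let $Q\leq P$ be the coroot and coweight lattices. We number the simple roots as in \cite{Bourbaki}, and we write $\varpi_i$ for the fundamental coweights. Put $V=P\otimes\ZZ[1/r]$. After identifying the $r$-power roots of unity with $\ZZ[1/r]/\ZZ$, the $r$-torsion subgroups of $\widehat{\bS}$ and $\bS$ become $V/Q$ and $V/P$, and $Z=P/Q$.

The map $\phi$ acts as multiplication by $p$, and $N_{\bG\Sigma}(\bS)/\bS=W\Sigma$ acts on the right in the natural way. Suppose that $y\in\bA$ normalizes $\bS$ and acts as the linear map $g$, and let $t=v+P$. Then $y$ centralizes $t$ if and only if $v(g-1)\in P$, and in this case
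\begin{equation}\label{comm}
[\hat t,\hat y]=v(g-1)+Q.
\end{equation}

We have $P(w-1)\leq Q$ for every $w\in W$. If $|\det(w-1)|=|P:Q|$, equality holds. For such $w$ we put $U_w=P(w-1)^{-1}/P\leq V/P$. The map
\begin{equation}\label{Uw}
U_w\to Z,\qquad v+P\mapsto v(w-1)+Q,
\end{equation}
is then an isomorphism. It commutes with $\phi$ and with every element of $W\Sigma$ that centralizes $w$.

Let $n_i=x_{\alpha_i}(1)x_{-\alpha_i}(-1)x_{\alpha_i}(1)\in\hG$. These elements are fixed by $\phi$ and permuted by $\Sigma$. They satisfy the braid relations and $n_i^2=h_{\alpha_i}(-1)$, and they generate an extension of a $2$-group by $W$ \cite{Tits}.

In type $D_n$ we use the usual coordinates. Thus $Q$ consists of the vectors of $\ZZ^n$ with even sum, $P=\ZZ^n+\ZZ(\frac12,\dots,\frac12)$, and $\gamma$ changes the sign of the last coordinate. Since $\frac12(\alpha_{n-1}+\alpha_n)\in P$, we have
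\begin{equation}\label{central}
n_{n-1}^2n_n^2\in Z.
\end{equation}

\section{$B_n(q)$, $C_n(q)$, $D_n(q)$, $E_6(q)$, ${}^2E_6(q)$ and $E_7(q)$}\label{sec_frames}

\begin{prop}\label{frameB}
If $G_0$ is one of the groups in the title of this section, there is a $\Delta$-frame.
\end{prop}

We treat three cases.

\subsection{$B_n(q)$, $C_n(q)$, $E_7(q)$, and $D_n(q)$ with $n$ even}
Here $Z$ has exponent $2$, the longest element $w_0$ of $W$ is $-1$, and $q\equiv1\pmod4$ because $m$ is even. Let $\hat X$ be the product of the $n_i$ along a reduced expression of $w_0$. It does not depend on the expression, so it is fixed by $\Lambda$. All the representatives of $w_0$ in $\hG$ have the same square. Hence $\hat X^2$ is a $W$-invariant element of $\widehat{\bS}$, and so lies in $Z$. Thus $|X|=2$.

Choose a $\Sigma$-invariant complement $E$ of $Q/2P$ in $P/2P$. If $\Sigma=1$ any complement will do. In type $D_n$ with $n>4$ take $E=\gen{\varpi_{n-1},\varpi_n}$, and in type $D_4$ take $E=\gen{\varpi_1+\varpi_3,\varpi_1+\varpi_4}$. Let
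\[
U=\{\tfrac12v+P\mid v+2P\in E\}.
\]
This group is normalized by $\Sigma$ and centralized by $\phi$ and $X$. As $XF$ acts as $-q$ and $(q+1)/2$ is odd, \eqref{comm} gives
\[
\kappa_{XF}(\tfrac12v+P)=-\tfrac{q+1}{2}\,v+Q=v+Q.
\]
So $(X,U)$ is a $\Delta$-frame.

\subsection{$E_6(q)$ and ${}^2E_6(q)$}
Here $|Z|=3$ and $9$ divides $q-\eps$. As in \cite{CLN}, consider $\dot w=n_1n_4n_6n_3n_2n_5$. It is fixed by $\Lambda$ and represents a Coxeter element $w$, which has order $12$ and satisfies $\det(w-1)=3$. Let $U=U_w$. By \eqref{Uw}, $U$ is $\Lambda$-invariant and is centralized by $\dot w$ and $F$.

Let $\hat X$ be the $3$-part of $\dot w$. It has order $3$, and $\hat X=\dot w^j$ with $j\equiv1\pmod3$. Let $t\in U$ and $\beta=[\hat t,F]\in Z$. Since $\hat t^{\,9}=1$, we have $\beta^2=[\hat t,F^2]=\hat t^{\,q^2-1}=1$, so $\beta=1$. Therefore
\[
\kappa_{XF}(t)=[\hat t,\dot w]^j=[\hat t,\dot w].
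\]
This is the isomorphism \eqref{Uw}, so $(X,U)$ is a $\Delta$-frame.

\subsection{$D_n(q)$ with $n\geq5$ odd}
Here $Z\cong C_4$ and $q\equiv1\pmod8$. Let
\[
\hat X=n_1n_3\cdots n_{n-4}\cdot n_{n-2}n_{n-1}n_n,
\]
which is fixed by $\Lambda$. The factors $n_1,n_3,\dots,n_{n-4}$ and $n_{n-2}n_{n-1}n_n$ commute with each other. The last one is a monomial matrix inducing a $4$-cycle in the subgroup $\mathrm{SL}_4$ with simple roots $\alpha_{n-1},\alpha_{n-2},\alpha_n$. Its fourth power is therefore $-I_4=n_{n-1}^2n_n^2$. By \eqref{central}, $X^4=1$.

Let $w$ be the image of $X$ in $W$, and let
\[
v=(\tfrac12,0,\tfrac12,0,\dots,\tfrac12,0,\tfrac14),\qquad t=v+P,\qquad U=\gen t.
\]
We have $4v\in P$, $8v\in Q$ and $v+v\gamma\in P$. Hence $t^4=1$, $F$ fixes $\hat t$, and $\gamma$ inverts $t$. Moreover
\[
vw=(0,\tfrac12,\dots,0,\tfrac12,0,-\tfrac12,-\tfrac14),
\]
so all the coordinates of $v(w-1)$ are $\pm\frac12$. Thus $X$ centralizes $t$, and $\kappa_{XF}(t)=v(w-1)+Q$ generates $Z$. So $(X,U)$ is a $\Delta$-frame, and Proposition~\ref{frameB} is proved.

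\section{Complements for $D_n(q)$, $n$ even}\label{sec_Deven}

In this section $G_0=D_n(q)$ with $n\geq4$ even, $q$ odd and $m$ even. We first construct the complements that account for case (3) of Theorem~\ref{split}.

\begin{prop}\label{exotic}
Let $T\leq\Out(G_0)$. If a Sylow $2$-subgroup of $T$ lies in a conjugate of $\Delta\gen{\phi^{m/2}\gamma}$ but not in $\Delta$, then $T$ lifts.
\end{prop}
\begin{proof}
Let $\overline T$ be the projection of $T$ to $\Phi\times\Gamma$, and let $\gen{\phi^s}$ be its projection to $\Phi$, with $m=sk$. A Sylow $2$-subgroup of $\overline T$ is generated by a conjugate of $\phi^{m/2}\gamma$, so $k\equiv2\pmod4$. Consider the two homomorphisms $\overline T\to\{\pm1\}$ which send $\phi^{si}\lambda$, with $\lambda\in\Gamma$, to $(-1)^i$ and to the sign of $\lambda$. They agree on a Sylow $2$-subgroup, hence everywhere. Therefore
\[
T\leq\Delta\Lambda^*/\gen F,\qquad\text{where }\Lambda^*=\gen{\Sigma',\phi^s\gamma},
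\]
and it is enough to lift this larger group. Here the derived subgroup $\Sigma'$ has order $3$ if $n=4$ and is trivial otherwise.

\setcounter{step}{0}
\begin{step}
We find $\sigma\in W\Sigma$ which induces an involution of $\Sigma$ and is such that $w=\sigma^2$ satisfies $\det(w-1)=4$. If $n=4$, we also find $\eta\in W\Sigma\setminus W$ of order $3$ which is inverted by $\sigma$.
\end{step}

If $n>4$, let $\sigma\colon(v_1,\dots,v_n)\mapsto(-v_n,v_1,\dots,v_{n-1})$. It lies in $W\gamma$ and has characteristic polynomial $x^n+1$, so $\det(\sigma^2-1)=4$.

If $n=4$, identify the coordinate vectors with the quaternions $1,\mathbf i,\mathbf j,\mathbf k$. Then $P$ is the Hurwitz order, $Q=P(1+\mathbf i)=(\mathbf i-\mathbf j)P$, and $W\Sigma$ is the group of isometries of $P$. Put $\omega=\frac12(-1+\mathbf i+\mathbf j+\mathbf k)$ and define
\[
\eta\colon v\mapsto\omega v,\qquad \sigma\colon v\mapsto\tfrac12(\mathbf i-\mathbf j)\,v\,(1+\mathbf i).
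\]
Both maps are isometries of $P$. The map $\eta$ has order $3$, and it acts non-trivially on $P/Q$ because $\omega-1\notin Q$. Since $(\mathbf i-\mathbf j)\omega=\omega^{-1}(\mathbf i-\mathbf j)$, the map $\sigma$ inverts $\eta$, and so it induces an involution of $\Sigma$. Finally $\sigma^2$ is $v\mapsto-v\mathbf i$, whence $\det(\sigma^2-1)=|1+\mathbf i|^4=4$.

\begin{step}
We lift $\sigma$ and $\eta$ to $\bA$.
\end{step}

Let $x=\phi^s\dot\sigma$, where $\dot\sigma\in N_{\bG\Sigma}(\bS)$ represents $\sigma$. If $n>4$, put $\theta=1$. If $n=4$, let $\theta$ be a representative of $\eta$ of order $3$. It exists because $\gen{n_1,\dots,n_4}\Sigma$ is an extension of a $2$-group by $W\Sigma$. Since $\eta$ fixes no non-zero vector, the map $t\mapsto[\theta^{-1},t]$ from $\bS$ to $\bS$ is surjective. So all the representatives of $\eta^{-1}$ are conjugate under $\bS$. Both $\theta^x$ and $\theta^{-1}$ are such representatives. After multiplying $\dot\sigma$ by an element of $\bS$, we may thus assume that $\theta^x=\theta^{-1}$.

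\begin{step}
We construct the complement.
\end{step}

Let $f=x^k$. As $k$ is even, $f$ lies in $\bG F$, centralizes $\theta$, and acts on $V$ as $qw^{k/2}$. The group $U_w\cong Z$ is normalized by $x$ and $\theta$. If $v+P\in U_w$, then $4v\in Q$. Since $q\equiv1\pmod4$, $k/2$ is odd and $w$ acts trivially on $P/Q$, we get
\[
v(qw^{k/2}-1)\equiv v(w-1)(1+w+\dots+w^{k/2-1})\equiv v(w-1)\pmod Q.
\]
So $f$ centralizes $U_w$, and $\kappa_f$ maps $U_w$ isomorphically onto $\Delta$. Let $L=U_w\gen\theta\gen x$. The map $y\mapsto\bar y$ sends $L$ onto $\Lambda^*$ with kernel $U_w$. Hence $\rho_f$ maps $L$ isomorphically onto $\Delta\Lambda^*$. Since $f\in L$, Lemma~\ref{dict} shows that $\Delta\Lambda^*/\gen F$ lifts.
\end{proof}

\begin{prop}\label{necD}
If a $2$-subgroup $R$ of $\Out(G_0)$ lifts, then it is conjugate to a subgroup of $\Phi\Gamma$, of $\Delta\Gamma$ or of $\Delta\gen{\phi^{m/2}\gamma}$.
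\end{prop}
\begin{proof}
Let $\overline R$ be the projection of $R$ to $\Phi\times\Gamma$. If $\overline R\cap\Phi=1$, then $\overline R$ embeds in $\Gamma$. So $\overline R$ is trivial or is generated by a conjugate of $\gamma$ or of $\phi^{m/2}\gamma$, and we are done.

Otherwise $\phi^{m/2}\in\overline R$. Let $L\leq C_{\bA}(F)$ be the preimage of a complement for $R$, and choose $y\in L$ with $\bar y=\phi^{m/2}$. Since $\phi$ centralizes $\Delta$, which has exponent $2$, we have $\rho_F(y)^2=F$. By injectivity, $y^2=F$. By Lemma~\ref{root}(1), $\rho_F(y)$ is conjugate to the central element $\phi^{m/2}$, so $y$ is central in $L$. Now Lemma~\ref{root}(2) shows that $R$ is conjugate to a subgroup of $\Phi\Gamma$.
\end{proof}

\section{${}^2D_n(q)$, $n$ even}\label{sec_2D}

Here $q$ is odd, and $[Z,F]=C_Z(\gamma)=\ZZ^n/Q$ has order $2$. The group $\Lambda\ltimes\Delta$ is abelian, and $\Out(G_0)=\Delta\times\Phi\cong C_2\times C_{2m}$.

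\begin{prop}\label{supp2D}
There is an abelian supplement $H$ of $G_0$ in $\Aut(G_0)$ with $|H\cap G_0|\leq2$. Moreover, $\Delta\times O_{2'}(\Phi)$ lifts.
\end{prop}
\begin{proof}
Let $\sigma=n_1n_3\cdots n_{n-1}\gamma$. Then $\sigma^2=n_1^2n_3^2\cdots n_{n-3}^2n_{n-1}n_n$ and $\sigma^4=n_{n-1}^2n_n^2$. By \eqref{central}, $\sigma^4=1$ in $\bA$. The element $f=\phi^m\sigma\in\bG F$ commutes with $\phi$, and $f^4=\phi^{4m}$.

Let $v=(\frac12,0,\dots,\frac12,0)$ and $t=v+P$. Then $t$ is an involution which commutes with $\phi$. We have $v\sigma=(0,\frac12,\dots,0,\frac12,0,-\frac12)$, so $v(q\sigma-1)\in P\setminus\ZZ^n$. Thus $t$ commutes with $f$ and $\kappa_f(t)\neq1$.

Let $H$ be the image of $\gen{t,\phi}$ in $C_{\bA}(f)/\gen f$. It is abelian of order at most $8m$, and it maps onto $\Out(G_0)$, which has order $4m$. Hence $|H\cap G_0|\leq2$. Finally, $\gen t\times O_{2'}(H)$ maps isomorphically onto $\Delta\times O_{2'}(\Phi)$.
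\end{proof}

\begin{prop}\label{nec2D}
If a $2$-subgroup $R$ of $\Out(G_0)$ lifts, then $R\leq\Delta$ or $R\leq\Phi$.
\end{prop}
\begin{proof}
Let $L\leq C_{\bA}(F)$ be the preimage of a complement for $R$. It is abelian, since $\rho_F$ is injective on it. As $[Z,\Lambda]=[Z,F]$, the rule
\[
B(x,y)=[\hat x,\hat y][Z,F]
\]
defines an alternating bimultiplicative form $L\times L\to\Delta$, and $B(x,F)=\kappa_F(x)$.

Suppose that $R\not\leq\Delta$. The unique involution of $\Phi$ is the image of $\gamma$, so $L$ meets $\bG\gamma$. The group $L_0$ of elements of degree $0$ in $L$ embeds in $\gen\gamma\times\Delta$. It is therefore generated by involutions $t\in\bG\gamma$.

Take such a $t$, let $y\in L$, and put $\beta=[\hat t,\hat y]$. The element $\hat t^{\,2}\in Z$ commutes with $\hat t$, so it lies in $C_Z(\gamma)=C_Z(\Lambda)$. Hence
\[
\hat t^{\,2}=(\hat t^{\,2})^{\hat y}=(\hat t\beta)^2=\hat t^{\,2}\beta^\gamma\beta .
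\]
It follows that $\beta\in C_Z(\gamma)=[Z,F]$, that is, $B(t,y)=1$. So $L_0$ lies in the radical of $B$. As $L/L_0$ is cyclic, $B$ is trivial. Thus $\kappa_F$ is trivial on $L$, and $R\leq\Phi$.
\end{proof}

\section{Obstructions when $Z$ is cyclic}\label{sec_obs}

In this section $Z$ is cyclic and $r$ is a critical prime. Since $r$ divides $(q-\eps)/d$ and $d=(|Z|,q-\eps)$, we have
\[
d_r=|Z_r|,\qquad \eps q\equiv1\pmod{r|Z_r|}.
\]
So $F$ centralizes $Z_r$, and $Z_r$ maps isomorphically onto $\Delta_r$. If $r=2$, then $q$ is a square and $\eps q\equiv1\pmod4$, so $\eps=1$.

\begin{lemma}\label{arith}
If $\mu\in\Lambda$ and $\mu^r=F$, then either $\mu$ centralizes $Z_r$, or $r=2$ and $\mu$ inverts $Z_r$. Moreover, some $\mu\in\Lambda$ with $\mu^r=F$ centralizes $Z_r$.
\end{lemma}
\begin{proof}
The element $\mu$ acts on $Z$ as the $u$-th power, where $u=\pm p^{m/r}$ and $u^r=\eps q\equiv1\pmod{r|Z_r|}$. So $u\equiv1\pmod{|Z_r|}$ if $r$ is odd, and $u\equiv\pm1\pmod{|Z_r|}$ if $r=2$.

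For the second claim, if $r$ is odd we take $\phi^{m/r}$ or $\phi^{m/r}\gamma$, according as $\eps=1$ or $\eps=-1$. If $|Z_r|=2$ we take $\phi^{m/2}$. If $4$ divides $|Z_r|$, then $\gamma$ exists and inverts $Z$, so one of $\phi^{m/2}$ and $\phi^{m/2}\gamma$ works.
\end{proof}

We will use the following observation twice. Suppose that $a\in\bG$ is an $r$-element which commutes with $y\in\bA$, and choose $\hat a$ to be an $r$-element. Then $\beta=[\hat a,\hat y]$ lies in $Z_r$, because $\hat a\beta$ is a conjugate of $\hat a$. Moreover
\begin{equation}\label{norm}
[\hat a,\hat y^{\,r}]=\beta\beta^{\bar y}\cdots\beta^{\bar y^{r-1}}.
\end{equation}

\begin{prop}\label{lower}
If $\Aut(G_0)=HG_0$ and $H'\cap G_0=1$, then $H\cap G_0$ contains an element of order $d_r$.
\end{prop}
\begin{proof}
Let $L$ be the preimage of $H$ in $C_{\bA}(F)$. Then $\rho_F(L)=\Lambda\ltimes\Delta$, $L'\cap G_0=1$ and $L\cap G_0\cong H\cap G_0$. By Lemma~\ref{arith}, choose $\mu\in\Lambda$ centralizing $Z_r$ with $\mu^r=F$. Choose $y\in L$ with $\rho_F(y)=\mu$, and an $r$-element $a\in L\cap\bG$ such that $\kappa_F(a)$ generates $\Delta_r$.

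We have $y^r=Fz$ with $z\in L\cap G_0$. Both $[a,y]$ and $[a,z]$ lie in $L'\cap G_0=1$. Write $\hat y^{\,r}=F\hat z$. Then \eqref{norm} gives
\[
\beta^r=[\hat a,F\hat z]=[\hat a,\hat z][\hat a,F].
\]
Since $[\hat a,F]$ generates the cyclic $r$-group $Z_r$, so does $[\hat a,\hat z]$. Now $[\hat a,\hat z]^j=[\hat a,\hat z^j]$ is trivial for $j=|z|$. Hence $d_r$ divides $|z|$.
\end{proof}

\begin{prop}\label{necC}
If an $r$-subgroup $R$ of $\Out(G_0)$ lifts, then $R\leq\Delta\Gamma$ or $R$ is conjugate to a subgroup of $\Phi\Gamma$.
\end{prop}
\begin{proof}
Suppose that $R\not\leq\Delta\Gamma$. Let $L\leq C_{\bA}(F)$ be the preimage of a complement for $R$, and let $\overline L$ be its projection to $\Lambda$. Since $\overline L/\gen F$ is an $r$-group and $|\Sigma|\leq2$, one of the following holds:
\begin{enumerate}
\item[(a)] $\overline L\cap\Sigma=1$, and $\overline L=\gen\lambda$ with $\lambda^k=F$, where $k>1$ is a power of $r$;
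\item[(b)] $r=2$, $F=\phi^m$, and $\overline L=\gen{\phi^s}\times\gen\gamma$ with $m/s$ even.
\end{enumerate}
In either case there is $y\in L$ with $\bar y^r=F$. In case (b), replacing $\bar y$ by $\bar y\gamma$ if necessary, we may assume by Lemma~\ref{arith} that $\bar y$ inverts $Z_2$.

\setcounter{step}{0}
\begin{step}
We show that $L\cap\bG=1$.
\end{step}

The group $U=L\cap\bG$ is an $r$-group which embeds in $\Delta$, so it is cyclic. Suppose that $a\in U$ has order $r$. The $r$-group $L/\gen F$ normalizes $\gen a$, so $a$ commutes with $y$. We have $y^r\in FU$, and the preimage of $U$ in $\hG$ is abelian. Therefore $[\hat a,F]=[\hat a,\hat y^{\,r}]$, and we can apply \eqref{norm}.

If $r=2$ and $\bar y$ inverts $Z_2$, we get $[\hat a,F]=1$. Otherwise $\bar y$ centralizes $Z_r$, and as $\hat a^r\in Z_r$ we get
\[
[\hat a,F]=\beta^r=[\hat a^r,\hat y]=1.
\]
In both cases $\rho_F(a)=1$, contrary to the injectivity of $\rho_F$ on $L$.

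\begin{step}
We conjugate $R$ into $\Phi\Gamma$.
\end{step}

By Step 1, the projection $L\to\overline L$ is an isomorphism, and it fixes $F$. In case (a), $L=\gen x$ with $x^k=F$, and we apply Lemma~\ref{root}(1). In case (b), $L$ is abelian and $y^2=F$, and we apply Lemma~\ref{root}(2).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{split}}\label{sec_proof}

Recall from Section~\ref{sec_pre} that we may assume that $G_0$ is of Lie type and $c(G_0)>1$.

\begin{proof}[Proof of Theorem \ref{main}]
If $H$ has the required properties in $\Aut(G_0)$, then $H\cap G$ has them in $G$. So let $G=\Aut(G_0)$. If $G_0={}^2D_n(q)$ with $n$ even, we use Proposition~\ref{supp2D}. In all other cases Propositions~\ref{frameA} and~\ref{frameB} give a $\Delta$-frame $(X,U)$, and we apply Lemma~\ref{useframe} with $k=m$. By condition (3) of Definition~\ref{frame}, $\prod_{r\mid m}|X|_r$ divides $e(G_0)$.

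If $Z$ is cyclic, the lower bound follows from Proposition~\ref{lower}. Otherwise $e(G_0)=2$, and the bound says that $\Aut(G_0)$ does not split over $G_0$. This is part of Theorem~\ref{LMM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $T=G/G_0$. If $T$ lifts, so do its Sylow subgroups. The condition is then necessary by Propositions~\ref{necD}, \ref{nec2D} and~\ref{necC}.

Conversely, assume the condition. Let $\pi$ be the set of critical primes $r$ for which a Sylow $r$-subgroup of $T$ is conjugate to a subgroup of $\Phi\Gamma$. Let $\Delta_1$ be the Hall $\pi'$-subgroup of $\Delta$, and let $\overline T$ be the projection of $T$ to $\Phi\Gamma$.

\setcounter{step}{0}
\begin{step}
We reduce to the case $T\leq\Delta_1\Phi\Gamma$.
\end{step}

Let $r\in\pi$. The normal subgroup $T\cap\Delta_r$ lies in every Sylow $r$-subgroup of $T$, so it is trivial. Hence the image of $T$ in $\Out(G_0)/O_{r'}(\Delta)=\Delta_r\rtimes\Phi\Gamma$ is a complement of $\Delta_r$ in $\Delta_r\overline T$. It defines a class in $H^1(\overline T,\Delta_r)$. Since $\Out(G_0)=\Delta\Phi\Gamma$, a Sylow $r$-subgroup of $T$ is conjugate into $\Phi\Gamma$ by an element of $\Delta$. So the class restricts to zero on a Sylow $r$-subgroup of $\overline T$, and is therefore zero.

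Thus, after conjugating by an element of $\Delta_r$, all the elements of $T$ have trivial component in $\Delta_r$. This conjugation does not change their other components, so we can treat the primes of $\pi$ one after the other.

\begin{step}
We show that $T$ lifts.
\end{step}

If $\Delta_1=1$, then $T\leq\Phi\Gamma$, which lifts to $\Lambda/\gen F$. So assume that $\Delta_1\neq1$. Outside type $A$ this means that $\pi$ is empty and $\Delta_1=\Delta$.

If $G_0={}^2D_n(q)$ with $n$ even, then $T\leq\Delta\times O_{2'}(\Phi)$, which lifts by Proposition~\ref{supp2D}. If $G_0=D_n(q)$ with $n$ even and a Sylow $2$-subgroup of $T$ is not contained in $\Delta\Gamma$, then Proposition~\ref{exotic} applies.

In the remaining cases there is a $\Delta_1$-frame $(X,U)$. Moreover, for every critical prime $r\notin\pi$, the Sylow $r$-subgroups of $T$ lie in the normal subgroup $\Delta\Gamma$. Let $k$ be the order of the image of $T$ in $\Lambda/\gen F\Sigma\cong C_m$. Then $T\leq\Delta_1\Lambda_k/\gen F$, and no critical prime outside $\pi$ divides $k$. By condition (3) of Definition~\ref{frame}, every prime divisor of $(|X|,k)$ is critical and lies outside $\pi$. Hence $(|X|,k)=1$, and $T$ lifts by Lemma~\ref{useframe}.
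\end{proof}

\section{Proof of Corollaries \ref{classes} and \ref{general}}\label{sec_cor}

\begin{proof}[Proof of Corollary \ref{classes}]
Assume (2), and let $G/G_0\in\mathcal C$. Take $H$ as in Theorem~\ref{main}, and let $M\leq H$ be a minimal supplement of $G_0$. Then $M\cap G_0\leq\Frat(M)$, so $|M|$ and $|G/G_0|$ have the same prime divisors. By (2), $M/M'\in\mathcal C$. Since $M'\cap G_0=1$, the group $M$ embeds in $G/G_0\times M/M'$. Hence $M\in\mathcal C$.

Assume (1), and suppose that $\mathcal C$ contains the cyclic group of order $r^k$, with $k\geq1$. Choose a prime $p\equiv1\pmod r$, and let $G_0=\mathrm{PSL}_r(q)$ with $q=p^{r^k}$. Then $\Delta=\gen\delta$ has order $r$, the map $\phi$ centralizes $\Delta$, and $r$ is critical. The element $\delta\phi\in\Out(G_0)$ has order $r^k$. Its conjugates $\delta^{\pm1}\phi$ lie neither in $\Phi\Gamma$ nor in $\Delta\Gamma$, so $\gen{\delta\phi}$ does not lift, by Theorem~\ref{split}. By (1), some group in $\mathcal C$ is a subgroup of $\Aut(G_0)$ which maps onto $\gen{\delta\phi}$. It contains an $r$-element mapping to $\delta\phi$, and this element has order greater than $r^k$. So $\mathcal C$ contains the cyclic group of order $r^{k+1}$, and (2) follows by induction.
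\end{proof}

The last proof needs only the abelian case of Theorem~\ref{main}. We combine it with the construction of complements in induced extensions, which goes back to Gross and Kov\'acs \cite{GK}.

\begin{proof}[Proof of Corollary \ref{general}]
We argue by induction on $|N|$, the case $N=1$ being trivial. Suppose that $1<M<N$ with $M$ normal in $G$. Then $N/M$ has an abelian supplement $K/M$ in $G/M$, and an abelian supplement of $M$ in $K$ is a supplement of $N$ in $G$. So we may assume that $N=S_1\times\dots\times S_t$ is a minimal normal subgroup, with the $S_i$ non-abelian simple.

Choose an epimorphism $\ZZ^k\to G/N$, and let $E$ be the fibre product of $G$ and $\ZZ^k$ over $G/N$. Then $N$ is normal in $E$ and $E/N\cong\ZZ^k$. A complement of $N$ in $E$ projects to an abelian supplement of $N$ in $G$, so it suffices to find such a complement.

Let $E_1=N_E(S_1)$. The group $E_1/(S_2\cdots S_t)$ is the fibre product of $\Aut(S_1)$ and $E_1/N$ over $\Out(S_1)$. The image of $E_1/N$ in $\Out(S_1)$ is abelian, so by Theorem~\ref{main} it is the image of an abelian subgroup of $\Aut(S_1)$. Since $E_1/N$ is free abelian, the map $E_1/N\to\Out(S_1)$ factors through $\Aut(S_1)$. Therefore $E_1/(S_2\cdots S_t)$ splits over $S_1$.

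Let $\Omega$ be the set of cosets of a complement. Then $E_1$ acts on $\Omega$, with $S_1$ acting regularly and $S_2\cdots S_t$ trivially. The group $E$ acts on the set of $E_1$-equivariant maps $E\to\Omega$. This set can be identified with $\Omega^t$, and $N$ acts regularly on it. A point stabilizer is the required complement.
\end{proof}

\end{document}
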